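\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Dorronsoro's theorem by bisection]{A bisection approach to \\ Dorronsoro's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract} Dorronsoro's theorem is a Carleson packing estimate for the errors made when a Lipschitz function $f \colon \R^{n} \to \R$ is replaced by affine maps on dyadic cubes. This note gives a short, self-contained proof which treats all dimensions and all admissible exponents at once. On a simplex, $f$ is compared with the affine map having the same average on every face. When the simplex is repeatedly cut in half, the gradients of these maps form a martingale, and the estimate comes out of the parallelogram law and the triangle inequality. \end{abstract}

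\maketitle

\tableofcontents

\section{Introduction}

Consider a Lipschitz function $f \colon \R^{n} \to \R$ and a cube $Q \subset \R^{n}$. A scale invariant measure of how far $f$ is from being affine on $Q$ is the number
\begin{displaymath} \beta_{p}(Q) := \inf_{A \text{ affine}} \frac{\|f - A\|_{L^{p}(Q)}}{\diam(Q)^{1 + n/p}}, \qquad 1 \leq p \leq \infty. \end{displaymath}
These numbers tend to zero as $Q$ shrinks to a point of differentiability of $f$. Dorronsoro \cite[Theorem 2]{Do} showed that they are even square summable, in the sense below. Throughout, $\calD$ denotes the dyadic cubes of $\R^{n}$, $|E|$ is the Lebesgue measure of $E$, and $CQ$ is the dilate of $Q$ by the factor $C$ about its centre.

\begin{thm}[Dorronsoro's theorem]\label{main} Assume that $n \geq 1$ and $p \in [1,\infty]$ satisfy
\begin{equation}\label{range} \frac{1}{n} + \frac{1}{p} > \frac{1}{2}. \end{equation}
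If $f \colon \R^{n} \to \R$ is $L$-Lipschitz and $C \geq 1$, then
\begin{displaymath} \sum_{\substack{Q \in \calD \\ Q \subset Q_{0}}} \beta_{p}(CQ)^{2}|Q| \lesssim_{n,p,C} L^{2}|Q_{0}|, \qquad Q_{0} \in \calD. \end{displaymath}
\end{thm}

Condition \eqref{range} means $p \leq \infty$ for $n = 1$, $p < \infty$ for $n = 2$, and $p < 2n/(n - 2)$ for $n \geq 3$. This is the formulation in Orponen's paper \cite[Theorem 1.1]{Or}, except that the factor $L$ printed there has been corrected to $L^{2}$: the left hand side is quadratic in $f$.

The purpose of this note is to prove Theorem \ref{main} from scratch in about two pages. The theorem is a basic tool in quantitative rectifiability. For instance, it underlies Jones' treatment \cite{Jo1} of the Cauchy integral on Lipschitz graphs, and the geometric lemma of David and Semmes \cite{DS}.

\subsection{Earlier proof strategies} Dorronsoro obtained Theorem \ref{main} within a much more general characterisation of potential spaces, by complex interpolation between fractional orders of smoothness. The shortest earlier proof valid for all $n$ seems to be the one recorded by Azzam \cite[Section 7.3]{Az}. It computes a continuous square function with Plancherel's theorem, and gives the exponents $p \leq 2$. Hyt\"onen and Naor \cite{HN} use the heat flow and Littlewood--Paley theory, which lets them treat Banach space valued functions.

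There are also two more geometric proofs. Orponen \cite{Or} argues by induction on $n$. He takes the case $n = 1$, $p = \infty$ as known, restricts $f$ to random lines and hyperplanes, and patches the resulting affine maps together on a random simplex. This gives $p \leq 2$, and for larger $p$ he refers to \cite[Section 5]{Do}. Recently, Hyde \cite{Hy} proved the case $p = 2$, along with a version in RCD spaces, by comparing $f$ with harmonic functions. His argument builds on ideas of Cheeger \cite{Ch}, and uses the solvability of the Dirichlet problem and Caccioppoli's inequality.

The proof below needs no Fourier transform, partial differential equation, or induction on $n$, and no Poincar\'e or Sobolev inequality. Nor is there a separate step for $p > 2$: the condition \eqref{range} says exactly that the factor $2^{1/2 - 1/n - 1/p}$, gained at each bisection, is less than one.

\subsection{Motivation for a proof by bisection} For $n = 1$, Theorem \ref{main} has a well-known elementary proof, see \cite[Chapter X, Lemma 2.4]{GM}, which is related to the work of Jones \cite{Jo2} and Okikiolu \cite{Ok} on the travelling salesman problem. One compares the graph of $f$ with its chords over dyadic intervals. Two facts make this work:
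\begin{itemize}
\item[(i)] the slope of the chord over an interval is the mean of the slopes over its halves;
\item[(ii)] the chord over either half meets the chord over the whole interval.
\end{itemize}
By (i), the changes of slope are square summable, and by (ii), they control the distances between successive chords.

For $n \geq 2$, the obvious substitute for a chord is the affine map which agrees with $f$ at the vertices of a simplex, but then (i) fails. The observation of this note is that the endpoints of an interval should be regarded as its \emph{faces}. If the affine map matches the averages of $f$ over the faces of a simplex, then (i) and (ii) hold in every dimension.

The ingredients are borrowed from numerical analysis. Matching face averages is the interpolation of Crouzeix and Raviart \cite{CR}, and the identity \eqref{gradient} below is a standard property of it. The bisection rule in Lemma \ref{kuhn} is that of Maubach \cite{Ma} and Traxler \cite{Tr}. The lemma itself is known, see \cite[Remark 2.2]{DST}, and is proved here for completeness. Carstensen and Hellwig \cite{CH} have used bisection to obtain discrete Poincar\'e inequalities and error bounds for Crouzeix--Raviart interpolation. I am not aware of an earlier application of these tools to Theorem \ref{main}. The last step, from simplices to the cubes $CQ$, uses the familiar device of averaging over translated grids, as in \cite{GJ}.

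\section{Proofs}

Two reductions will be in force. First, $\beta_{p}(Q) \leq \beta_{2}(Q)$ for $p \leq 2$ by H\"older's inequality, so assume that $p \geq 2$. Second, the mollifications of $f$ are $L$-Lipschitz and converge to $f$ uniformly, so their $\beta$ numbers converge to those of $f$. By Fatou's lemma, one may therefore assume that $f$ is smooth.

The plan is to prove a version of Theorem \ref{main} for a binary tree of simplices, Proposition \ref{carleson}, and then to integrate it over translates of the tree.

\subsection{Bisections of simplices} A \emph{simplex} is the convex hull of $n + 1$ affinely independent points in $\R^{n}$, and \emph{face} always means $(n - 1)$-dimensional face. To \emph{bisect} a simplex $T$ along an edge $[v,v']$ is to split it into the two simplices $T_{1},T_{2}$ obtained by moving either $v$ or $v'$ to the midpoint of the edge, see Figure \ref{fig}. Both halves have measure $|T|/2$. Moreover, \emph{each half has a whole face in common with $T$}, namely the face opposite to the vertex which was moved.

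\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
\draw (0,0) -- (4,0);
\draw[very thick] (0,0) -- (2,2) -- (4,0);
\draw[dashed] (2,0) -- (2,2);
\fill (1,1) circle (2.3pt);
\fill (3,1) circle (2.3pt);
\node[left] at (0,0) {$v$};
\node[right] at (4,0) {$v'$};
\node at (1.4,0.55) {$T_{1}$};
\node at (2.6,0.55) {$T_{2}$};
\end{tikzpicture}
\caption{A bisection, the faces shared with $T$, and their barycentres.}\label{fig}
\end{figure}

The edges need to be chosen so that repeated bisection does not produce thin simplices. A \emph{Kuhn simplex of size $r$} is a simplex with vertices $v_{0},\ldots,v_{n}$ such that the vectors $u_{i} := v_{i} - v_{i - 1}$, $1 \leq i \leq n$, are orthogonal and have length $r$. Any two Kuhn simplices of equal size are congruent.

\begin{lemma}\label{kuhn} In $n$ rounds of bisections, a Kuhn simplex of size $r$ can be split into $2^{n}$ Kuhn simplices of size $r/2$. \end{lemma}

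\begin{proof} In every round, bisect each piece along the edge joining the first and the last of the original vertices $v_{0},\ldots,v_{n}$ that it still has. Follow one nested sequence of pieces. After $m$ rounds, the remaining original vertices form a path $v_{i},v_{i + 1},\ldots,v_{j}$ with $j - i = n - m$. Put $w_{m} := (v_{i} + v_{j})/2$. If $m < n$, the next round replaces $v_{i}$ or $v_{j}$ by $w_{m}$, while $w_{n}$ is the last remaining original vertex. So the final piece has vertices $w_{0},\ldots,w_{n}$. The difference $w_{m + 1} - w_{m}$ is $u_{i + 1}/2$ or $-u_{j}/2$, according to whether the path loses its first edge $u_{i + 1}$ or its last edge $u_{j}$. No edge is lost twice, so these differences are orthogonal and have length $r/2$. \end{proof}

Start from a Kuhn simplex $T_{0}$ and apply the lemma repeatedly. Let $\calT_{j}$ be the family of the $2^{j}$ pieces present after $j$ rounds, and call $\calT := \bigcup_{j \geq 0} \calT_{j}$ a \emph{bisection tree} of $T_{0}$. The members of $\calT_{kn}$ are congruent to $2^{-k}T_{0}$. Every $T \in \calT$ lies in such a simplex of measure at most $2^{n}|T|$, so there is a constant $K = K(n)$ with
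\begin{equation}\label{shape} \diam(T) \leq K|T|^{1/n}, \qquad T \in \calT. \end{equation}

\subsection{Simplicial $\beta$ numbers} The average of an affine map over a face is its value at the barycentre of the face. If a simplex has vertices $v_{0},\ldots,v_{n}$, these barycentres are the points $(v_{0} + \cdots + v_{n} - v_{i})/n$, which are affinely independent. This justifies the following definition.

\begin{definition} For a simplex $T$, let $A_{T}$ be the unique affine map which has the same $\calH^{n - 1}$-average as $f$ on every face of $T$. Write
\begin{displaymath} a_{T} := \nabla A_{T} \quad \text{and} \quad b(T) := \frac{\|f - A_{T}\|_{L^{p}(T)}}{|T|^{1/n + 1/p}}. \end{displaymath}
\end{definition}

The outer normal $\nu$ of $T$ is constant on each face, so the divergence theorem gives $\int_{T} \nabla (f - A_{T}) = \int_{\partial T} (f - A_{T})\nu \, d\calH^{n - 1} = 0$. In other words,
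\begin{equation}\label{gradient} a_{T} = \frac{1}{|T|}\int_{T} \nabla f. \end{equation}

\subsection{An estimate for the simplicial $\beta$ numbers} Set $\theta := 2^{1/2 - 1/n - 1/p}$, and note that $\theta < 1$ by \eqref{range}.

\begin{proposition}\label{carleson} If $\calT$ is a bisection tree of a Kuhn simplex $T_{0}$, then
\begin{displaymath} X := \Big( \sum_{T \in \calT} b(T)^{2}|T| \Big)^{1/2} \leq \frac{K}{1 - \theta}\|\nabla f\|_{L^{2}(T_{0})}. \end{displaymath}
\end{proposition}

\begin{proof} Denote the halves of $T \in \calT$ by $T_{1},T_{2}$. By \eqref{gradient}, one has $a_{T} = (a_{T_{1}} + a_{T_{2}})/2$; this is fact (i) from the introduction. With $\delta(T) := |a_{T_{1}} - a_{T}| = |a_{T_{2}} - a_{T}|$, the parallelogram law reads
\begin{displaymath} \delta(T)^{2}|T| = |a_{T_{1}}|^{2}|T_{1}| + |a_{T_{2}}|^{2}|T_{2}| - |a_{T}|^{2}|T|. \end{displaymath}
The sum of these terms over $\calT_{0} \cup \cdots \cup \calT_{N - 1}$ telescopes, and is at most $\sum_{T \in \calT_{N}} |a_{T}|^{2}|T|$. Estimating this by \eqref{gradient} and Cauchy--Schwarz, and letting $N \to \infty$, gives
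\begin{equation}\label{telescope} \sum_{T \in \calT} \delta(T)^{2}|T| \leq \int_{T_{0}} |\nabla f|^{2}. \end{equation}

Next, $A_{T_{i}}$ and $A_{T}$ agree at the barycentre of the common face of $T_{i}$ and $T$; this is fact (ii). Hence, by \eqref{shape},
\begin{displaymath} |A_{T_{i}} - A_{T}| \leq \delta(T)\diam(T) \leq K\delta(T)|T|^{1/n} \quad \text{on } T_{i}, \qquad i = 1,2. \end{displaymath}
Write $f - A_{T} = (f - A_{T_{i}}) + (A_{T_{i}} - A_{T})$ on $T_{i}$, and use the triangle inequality in $L^{p}(T)$. Since $p \geq 2$, the $\ell^{p}$-norm of a pair of numbers is at most its $\ell^{2}$-norm, so
\begin{displaymath} \|f - A_{T}\|_{L^{p}(T)} \leq \Big( \sum_{i = 1}^{2} \|f - A_{T_{i}}\|_{L^{p}(T_{i})}^{2} \Big)^{1/2} + K\delta(T)|T|^{1/n + 1/p}. \end{displaymath}
After multiplication by $|T|^{1/2 - 1/n - 1/p} = \theta|T_{i}|^{1/2 - 1/n - 1/p}$, this becomes
\begin{displaymath} b(T)|T|^{1/2} \leq \theta \big( b(T_{1})^{2}|T_{1}| + b(T_{2})^{2}|T_{2}| \big)^{1/2} + K\delta(T)|T|^{1/2}. \end{displaymath}
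Now take $\ell^{2}$-norms over $T \in \calT$. Each simplex occurs as a half at most once, so \eqref{telescope} yields
\begin{displaymath} X \leq \theta X + K\|\nabla f\|_{L^{2}(T_{0})}. \end{displaymath}

It only remains to check that $X < \infty$. Let $M$ be the Lipschitz constant of $\nabla f$ on $T_{0}$. On $T \in \calT$, the gradient of $f - A_{T}$ has length at most $M\diam(T)$ by \eqref{gradient}. Also, $f - A_{T}$ vanishes somewhere in $T$, since it has mean zero on a face. Thus $|f - A_{T}| \leq M\diam(T)^{2}$ on $T$, and \eqref{shape} gives $b(T) \leq MK^{2}|T|^{1/n}$. The contribution of $\calT_{j}$ to $X^{2}$ is therefore $O(2^{-2j/n})$, which is summable. \end{proof}

\subsection{Proof of the main theorem} Implicit constants may now depend on $n$, $p$ and $C$. Replacing $f$ by $x \mapsto f(x_{0} + rx)/r$ for suitable $x_{0}$ and $r$, assume that $Q_{0} = [0,1)^{n}$. Let $\calD_{k}$ consist of the dyadic subcubes of $Q_{0}$ of side-length $2^{-k}$. Fix a Kuhn simplex $T_{0}$, depending only on $n$ and $C$, which contains a ball of radius $C\sqrt{n}$. Let $\calT$ be a bisection tree of $T_{0}$, and put $Z := \{x - y : x \in Q_{0}, \, y \in T_{0}\}$. Then $|T_{0}| \sim |Z| \sim 1$.

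Fix $k \geq 0$ and $T \in \calT_{kn}$. Being congruent to $2^{-k}T_{0}$, the simplex $T$ contains a ball $B(x_{T},C\sqrt{n}2^{-k})$. If $Q \in \calD_{k}$ and $z \in Q - x_{T}$, then $T + z$ contains a ball of radius $\diam(CQ)$ centred in $Q$, and hence $CQ \subset T + z$. Since $|T| \sim |Q|$, using $A_{T + z}$ as a competitor shows that
\begin{displaymath} \beta_{p}(CQ) \lesssim b(T + z), \qquad z \in Q - x_{T}. \end{displaymath}
The right hand side is continuous in $z$, and the sets $Q - x_{T}$, $Q \in \calD_{k}$, are disjoint subsets of $Z$. Squaring and integrating over them gives
\begin{displaymath} \sum_{Q \in \calD_{k}} \beta_{p}(CQ)^{2}|Q| \lesssim \int_{Z} b(T + z)^{2} \, dz. \end{displaymath}
Average this inequality over $T \in \calT_{kn}$ with the weights $|T|/|T_{0}|$, and then sum over $k \geq 0$. For every $z$, the family $\{T + z : T \in \calT\}$ is a bisection tree of $T_{0} + z$, so Proposition \ref{carleson} shows that
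\begin{displaymath} \sum_{\substack{Q \in \calD \\ Q \subset Q_{0}}} \beta_{p}(CQ)^{2}|Q| \lesssim \int_{Z} \sum_{T \in \calT} b(T + z)^{2}|T| \, dz \lesssim \int_{Z} \|\nabla f\|_{L^{2}(T_{0} + z)}^{2} \, dz \lesssim L^{2}. \end{displaymath}
Since $|Q_{0}| = 1$, Theorem \ref{main} is proved. \qed

\begin{remark} By \eqref{gradient}, all the maps $A_{T}$ are $L$-Lipschitz. So the same proof gives Theorem \ref{main} with the infimum in $\beta_{p}$ restricted to $L$-Lipschitz affine maps. This is the form of the Euclidean theorem used in \cite[Section 3]{Or} to derive the parabolic Dorronsoro estimate. \end{remark}

\begin{thebibliography}{99}

\bibitem{Az} J. Azzam. Bi-Lipschitz parts of quasisymmetric mappings. \emph{Rev. Mat. Iberoam.}, 32:589--648, 2016.

\bibitem{CH} C. Carstensen and F. Hellwig. Constants in discrete Poincar\'e and Friedrichs inequalities and discrete quasi-interpolation. arXiv:1709.00577, 2017.

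\bibitem{Ch} J. Cheeger. Quantitative differentiation: a general formulation. \emph{Comm. Pure Appl. Math.}, 65:1641--1670, 2012.

\bibitem{CR} M. Crouzeix and P.-A. Raviart. Conforming and nonconforming finite element methods for solving the stationary Stokes equations I. \emph{Rev. Fran\c{c}aise Automat. Informat. Recherche Op\'erationnelle S\'er. Rouge}, 7:33--75, 1973.

\bibitem{DS} G. David and S. Semmes. Singular integrals and rectifiable sets in $\R^{n}$: Beyond Lipschitz graphs. \emph{Ast\'erisque}, 193, 1991.

\bibitem{DST} L. Diening, J. Storn, and T. Tscherpel. Grading of triangulations generated by bisection. arXiv:2305.05742, 2023.

\bibitem{Do} J. R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.}, 95:21--31, 1985.

\bibitem{GJ} J. B. Garnett and P. W. Jones. BMO from dyadic BMO. \emph{Pacific J. Math.}, 99:351--371, 1982.

\bibitem{GM} J. B. Garnett and D. E. Marshall. \emph{Harmonic Measure}. Cambridge University Press, 2005.

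\bibitem{Hy} M. Hyde. Quantitative harmonic approximations and Dorronsoro's Theorem in metric measure spaces. arXiv:2603.17590, 2026.

\bibitem{HN} T. Hyt\"onen and A. Naor. Heat flow and quantitative differentiation. \emph{J. Eur. Math. Soc.}, 21:3415--3466, 2019.

\bibitem{Jo1} P. W. Jones. Square functions, Cauchy integrals, analytic capacity, and harmonic measure. In \emph{Harmonic Analysis and Partial Differential Equations}, Lecture Notes in Math. 1384, pages 24--68. Springer, 1989.

\bibitem{Jo2} P. W. Jones. Rectifiable sets and the traveling salesman problem. \emph{Invent. Math.}, 102:1--15, 1990.

\bibitem{Ma} J. M. Maubach. Local bisection refinement for $n$-simplicial grids generated by reflection. \emph{SIAM J. Sci. Comput.}, 16:210--227, 1995.

\bibitem{Ok} K. Okikiolu. Characterization of subsets of rectifiable curves in $\R^{n}$. \emph{J. London Math. Soc. (2)}, 46:336--348, 1992.

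\bibitem{Or} T. Orponen. An integralgeometric approach to Dorronsoro estimates. arXiv:1811.01702, 2018.

\bibitem{Tr} C. T. Traxler. An algorithm for adaptive mesh refinement in $n$ dimensions. \emph{Computing}, 59:115--137, 1997.

\end{thebibliography}

\end{document}
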